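\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Recovering curves from the first layers of the Hilbert class field tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, with finitely many exceptions over all finite fields and all genera together, a smooth projective curve of genus at least four is determined by the $L$-functions and the Galois action in the first two layers of its Hilbert class field tower. In genus two and three, three layers suffice. The main step is a Torelli theorem over the ground field: a curve of genus $g \ge 2$ over $\F_q$ with at least $cq^3\log g$ rational points, $c$ an absolute constant, is determined by the $L$-functions of its class group. As an application, we obtain a form of the theorem of Mochizuki and Tamagawa in which the geometric fundamental group is replaced by an explicit finite solvable quotient.
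\end{abstract}

\maketitle

\section{Introduction}

The zeta function of a curve over a finite field sees only the isogeny class of its Jacobian, so to identify the curve one turns to its covers. Sutherland and Voloch \cite[Conjecture 2.2]{SV} conjectured that the zeta functions of the Hilbert class field tower $C, H(C), H(H(C)),\ldots$ are enough, and suggested that a bounded number of layers should do outside a finite set of curves. The work on zeta functions of unramified covers in \cite{SV,ABG,BHSV} consists of examples, computations and heuristics. The general theorems use $L$-functions indexed by characters, and they use infinitely many. In \cite{Cor,CDL} the characters have arbitrary ramification. Booher and Voloch \cite{BV} showed that unramified characters suffice if they are taken over every extension of the constant field, and Castle, Dan-Cohen and Hasson \cite{CDH} extended this to a fixed modulus, as conjectured in \cite{BV2}. These two results rest on Zilber's model-theoretic reconstruction \cite{Z} of a curve from its Jacobian over an algebraically closed field, which answered a question of \cite{BKT}. Finite sets of $L$-functions are used in \cite{BV2}, but for ramified covers built from a given presentation of the curve.

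Here we work in the tower itself, and with a bounded number of layers. We first prove that a curve of genus $g \ge 2$ over $\F_q$ with at least $cq^3\log g$ rational points is determined by the $L$-functions of the characters of the single finite group $J(\F_q)$ (Theorem~\ref{torelli}). Hilbert class fields have far more points than this. We deduce that, apart from finitely many curves in all, a curve $C$ of genus at least four is determined by the $L$-functions of $H(H(C))/H(C)$ together with the action of $\Gal(H(C)/C)$, and that one more layer handles genus two and three (Theorems~\ref{two} and~\ref{three}). If $C$ has a rational point, the constant field is never extended. Otherwise it is extended once, by degree $O(\log g)$, in forming $H(C)$. Lastly we obtain a finite version of the theorem of Mochizuki and Tamagawa \cite{Moch,Tam} (Theorem~\ref{finite}). As in \cite{BV}, our hypotheses match $L$-functions character by character. We do not prove the conjecture of \cite{SV} in its original form, which involves only their product.

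No model theory is used. We show that in most linear systems of degree slightly above $g$, every pencil is cut out by its rational base points, and apply the fundamental theorem of projective geometry. The use of that theorem in reconstruction problems comes from Bogomolov and Tschinkel \cite{BT}, and pencils defined by base loci are central to the work of Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} in dimension at least two. We then compare different linear systems inside residue fields, in the spirit of Uchida \cite{Uchida}. The Riemann hypothesis for a ray class group takes the place of the ramified class field theory that is available in his setting.

\section{$L$-functions}

A curve over $\F_q$ is smooth, projective and geometrically irreducible, and divisors are defined over $\F_q$. Two such curves are isomorphic as schemes exactly when they are Frobenius twists of one another. Let $X$ be a curve with function field $K$, genus $g$ and $N$ rational points. We write $\Pic X$ for its divisor class group, $J_X(\F_q) = \Pic^0 X$, and $h = \# J_X(\F_q)$. The set of effective divisors in a class $D$ is the projective space $|D|$, the Riemann--Roch space of a divisor $E$ is $\cL(E) \subset K$, and the residue field of a place $v$ is $k_v$. We fix a class $D_1$ of degree one, and extend each character $\chi : J_X(\F_q) \to \C^*$ to $\Pic X$ by $\chi(D_1)=1$. Then
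\begin{equation}\label{eq:L}
L(t,X,\chi) = \prod_v \bigl(1-\chi(v)t^{\deg v}\bigr)^{-1} = \sum_{D \in \Pic X} \#|D|\, \chi(D)\, t^{\deg D}.
\end{equation}
Primes denote the same objects for a second curve $X'$ over $\F_q$.

\begin{Definition}
A group isomorphism $\psi : J_X(\F_q) \to J_{X'}(\F_q)$ preserves $L$-functions if $L(t,X',\chi) = L(t,X,\chi\circ\psi)$ for every character $\chi$ of $J_{X'}(\F_q)$. We extend $\psi$ to $\Pic X$ by $\psi(D_1) = D_1'$.
\end{Definition}

\begin{Lemma}\label{sigma}
If $\psi$ preserves $L$-functions, there is a bijection $\sigma$ from the places of $X$ to those of $X'$ whose extension to divisors induces $\psi$. In particular, $\sigma$ preserves degrees and inequalities between divisors, and maps each $|D|$ bijectively to $|\psi D|$.
\end{Lemma}

\begin{proof}
Take logarithms in \eqref{eq:L} and use orthogonality of characters. For each class $D$, the sum of $1/m$ over the pairs $(v,m)$ with $m \ge 1$ and $mv \in |D|$ equals the corresponding sum for $\psi D$. By induction on the degree, $D$ and $\psi D$ contain equally many places. Match these arbitrarily.
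\end{proof}

In the next four lemmas we assume that $g \ge q$ and that $g$ exceeds a suitable absolute constant. All implied constants are absolute, and $o(1)$ refers to $g \to \infty$. Let $j$ be the least integer with $q^j \ge g^{20}$, so that
\[
g^{20} \le q^j \le g^{21}, \qquad j \le 31 \log g.
\]
Let $\cP$ be the set of places of degree $j$. For $v \in \cP$, the ray class group $\Pic_v$ is the group of divisors prime to $v$, modulo the $\dv f$ with $f(v) \in \F_q^*$. It is an extension of $\Pic X$ by $k_v^*/\F_q^*$.

\begin{Lemma}\label{weil}
We have $\#\cP \ge q^j/(2j)$. If $v \in \cP$ and $\chi$ is a character of $\Pic_v$ of finite order which is non-trivial on $\Pic_v^0$, then the mean of $\chi$ over $\cP \setminus \{v\}$ has absolute value at most $g^{-8}$.
\end{Lemma}

\begin{proof}
By Weil's theorem \cite[Chapter 9]{RosenBook}, the $L$-function of $\chi$, with no Euler factor at $v$, is a polynomial of degree at most $2g-2+j$ whose inverse roots have absolute value at most $\sqrt q$. Only $O(gq^{j/2})$ points of $X(\F_{q^j})$ are defined over a smaller extension of $\F_q$. Hence $j\,\#\cP = q^j + O(gq^{j/2})$ and $j\sum_{w \in \cP\setminus\{v\}} \chi(w) = O(gq^{j/2})$. The mean is therefore $O(g^{-9})$.
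\end{proof}

\begin{Lemma}\label{faithful}
Suppose $N \ge 100q\log g$. Then every non-constant function on $X$ has degree greater than $2j$, and the automorphism group of the scheme $X$ acts faithfully on $J_X(\F_q)$.
\end{Lemma}

\begin{proof}
A non-constant function has degree at least $N/(q+1) > 2j$. The automorphism group is finite, so if the action is not faithful then some $\gamma$ of prime order acts trivially. For distinct $v,w \in \cP$, the divisors $\gamma v + w$ and $v + \gamma w$ are linearly equivalent of degree $2j$, hence equal. So $\gamma$ fixes each $v \in \cP$, which is then ramified or inert over the fixed field $K^\gamma$. At most $2g+2$ places ramify, by Riemann--Hurwitz. The inert ones lie over distinct places of $K^\gamma$ whose residue fields have at most $q^{j/2}$ elements. There are $O(gq^{j/2})$ such places, since $K^\gamma$ has genus at most $g$. This contradicts Lemma~\ref{weil}.
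\end{proof}

Let $A_m$ be the number of effective divisors of degree $m$. Riemann--Roch gives $A_m$ when $m > 2g-2$, but we need it for $m$ close to $g$.

\begin{Lemma}\label{count}
For $m \ge 0.95g$ we have
\[
A_m = \frac{hq^{m+1-g}}{q-1}\bigl(1+O(e^{-g/200})\bigr).
\]
For $0 \le i \le 3j$, the proportion of classes of degree $g-1+i$ that are special is at most $2q^{-i}$.
\end{Lemma}

\begin{proof}
Write $\sum A_mt^m = \Lambda(t)/((1-t)(1-qt))$, where $\Lambda(t) = \prod_{i=1}^{2g}(1-\omega_it)$, $|\omega_i| = \sqrt q$ and $\Lambda(1/q) = hq^{-g}$. The integers $s_l = \sum_i \omega_i^l = q^l+1-\#X(\F_{q^l})$ satisfy $s_l \le \min(2q^l, 2gq^{l/2})$. So for $|t| = 1/q$,
\[
\log \frac{|\Lambda(t)|}{\Lambda(1/q)} = \sum_{l \ge 1} \frac{s_l}{l}\bigl(q^{-l} - \operatorname{Re} t^l\bigr) \le \sum_{l\ge1} \frac4l \min(1, gq^{-l/2}) = O(\log g).
\]
Put $\rho = \frac45 q^{-1/2}$, so that $q\rho > 1.13$ and $\rho < 0.6$. For $|z| \le 4/5$ we have $\operatorname{Re}(-z/(1-z)) \le 4/9$, and thus $\operatorname{Re}(t\Lambda'(t)/\Lambda(t)) \le 8g/9$ for $|t| \le \rho$. Integrating along rays gives
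\[
|\Lambda(t)| \le g^{O(1)} (q\rho)^{8g/9}\Lambda(1/q) \qquad \text{for } |t| = \rho.
\]
Now move the contour in Cauchy's formula for $A_m$ out to $|t| = \rho$. The pole at $1/q$ gives the main term. The relative error is at most $g^{O(1)}(q\rho)^{8g/9-m}$, which is $O(e^{-g/200})$.

A class of degree $g-1+i$ is special when the canonical class minus it contains an effective divisor. So there are at most $A_{g-1-i} \le 2hq^{-i}$ special classes.
\end{proof}

From now on $n = g-1+3j$. For a linear subspace $W \subset |D|$, let $B(W)$ be the sum, without multiplicity, of the rational points that lie in every member of $W$.

\begin{Definition}
A class $D$ of degree $n$ is good if it is non-special and every line $W \subset |D|$ satisfies $W = \{E \in |D| : E \ge B(W)\}$.
\end{Definition}

\begin{Lemma}\label{good}
If $c$ is a sufficiently large absolute constant and $N \ge cq^3\log g$, then the proportion of classes of degree $n$ that are not good is at most $3g^{-60}$.
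\end{Lemma}

\begin{proof}
For an effective divisor $E$ of degree $n$, write the number of rational points in its support as $N/q + \epsilon(E)$. Call $E$ typical if $|\epsilon(E)| < N/(8q^2)$.

Choose $E$ uniformly at random, and let $m = 2\lceil 100\log g\rceil$. By Lemma~\ref{count}, any $i \le m$ given distinct rational points all lie in $E$ with probability $A_{n-i}/A_n = q^{-i} + O(e^{-g/200})$. Expand $\epsilon(E)^m$ in the indicator functions of these events. Its mean differs by $O((2N)^me^{-g/200})$ from the $m$th central moment of the binomial distribution with parameters $N$ and $1/q$. Since $m \le N/q$, that moment is at most $(c_0mN/q)^{m/2}$ with $c_0$ absolute, as one sees by integrating Bernstein's inequality. By Markov's inequality, the probability that $E$ is not typical is at most
\[
\left(\frac{64c_0mq^3}{N}\right)^{m/2} + O\bigl((16q^2)^me^{-g/200}\bigr).
\]
For large $c$ the first term is at most $e^{-m} \le g^{-200}$. So is the second, since $(16q^2)^m = \exp(O(\log^2 g))$. As $A_n \le 2hg^{63}$, at most $hg^{-100}$ classes contain a divisor that is not typical. At most $2hg^{-60}$ classes are special. It remains to show that a non-special class $D$ whose members are all typical is good.

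Let $U \subset |D|$ be a linear subspace of dimension $u-1$, and write $[u] = (q^u-1)/(q-1)$. A rational point lies in $[u]$ members of $U$ if it occurs in $B(U)$, and in $[u-1]$ members otherwise. Counting incidences gives
\[
\deg B(U) = Nq^{-u} + q^{1-u}\sum_{E \in U}\epsilon(E).
\]
Since $[u] < 2q^{u-1}$, we get $|\deg B(U) - Nq^{-u}| < N/(4q^2)$. Thus for a line $W$ inside a plane $U$,
\[
\deg B(W) - \deg B(U) > \frac{N}{q^2} - \frac{N}{q^3} - \frac{N}{2q^2} \ge 0.
\]
The set $\{E \in |D| : E \ge B(W)\}$ is a linear subspace containing $W$. If it were larger than $W$, it would contain a plane $U \supset W$ with $B(U) = B(W)$, which we have just excluded.
\end{proof}

We also need the fundamental theorem of projective geometry.

\begin{Theorem}[{\cite[Theorem 2.26]{Artin}}]\label{ftpg}
Let $V, V'$ be $\F_q$-vector spaces of the same finite dimension, at least three. A bijection between their projective spaces that maps lines onto lines is induced by a bijection $V \to V'$ which is semilinear with respect to some automorphism of $\F_q$.
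\end{Theorem}

We can now prove the result on which the rest of the paper depends.

\begin{Theorem}\label{torelli}
There is an absolute constant $c$ with the following property. Let $X$ be a curve of genus $g \ge 2$ over $\F_q$ with
\begin{equation}\label{eq:many}
\#X(\F_q) \ge cq^3\log g,
\end{equation}
and let $X'$ be any curve over $\F_q$. Then every isomorphism $\psi : J_X(\F_q) \to J_{X'}(\F_q)$ that preserves $L$-functions is induced by a unique isomorphism of schemes $\alpha : X \to X'$. In particular, $X'$ is a Frobenius twist of $X$.
\end{Theorem}

\begin{proof}
For large $c$, the Weil bound and \eqref{eq:many} give $g \ge cq^{5/2}/4$. So $g \ge q$, the genus is as large as we wish, and all the lemmas above apply. Uniqueness follows from Lemma~\ref{faithful}. For existence, choose $\sigma$ as in Lemma~\ref{sigma}.

\medskip
\emph{Step 1: semilinear maps.} Let $D$ be good and let $W \subset |D|$ be a line. Then
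\[
\sigma W = \{E' \in |\psi D| : E' \ge \sigma B(W)\}
\]
is a linear subspace with $q+1$ elements, so it is a line. By Theorem~\ref{ftpg}, for each $E \in |D|$ there is a semilinear bijection $\lambda_E : \cL(E) \to \cL(\sigma E)$ with
\begin{equation}\label{eq:lambda}
\lambda_E(1) = 1, \qquad \dv \lambda_E(f) = \sigma(\dv f) \quad \text{for } f \ne 0.
\end{equation}
On a subspace of $K$ of dimension at least two containing $1$, at most one semilinear injection satisfies \eqref{eq:lambda}. Indeed, two such maps differ by a scalar at each $f \neq 0$, and comparing $f_1$, $f_2$ and $f_1+f_2$ for independent $f_1,f_2$ shows that the scalar is constant. This has two consequences for effective divisors $E,F$ in good classes.
\begin{itemize}
\item[(a)] If $F = E + \dv f$, then $\lambda_F(u) = \lambda_E(uf)/\lambda_E(f)$ for all $u \in \cL(F)$.
\item[(b)] If $E_0$ is effective, $E_0 \le E$, $E_0 \le F$ and $\dim \cL(E_0) \ge 2$, then $\lambda_E = \lambda_F$ on $\cL(E_0)$.
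\end{itemize}

\medskip
\emph{Step 2: residue fields.} Fix $v \in \cP$. Suppose that $D$ is good and $D-v$ is non-special. For every divisor $E$ in the class $D$ and prime to $v$, the evaluation map $\cL(E) \to k_v$ is onto. In particular, each ray class above $D$ contains an effective divisor prime to $v$. If $E$ is such a divisor, then \eqref{eq:lambda} shows that $f \in \cL(E)$ vanishes at $v$ exactly when $\lambda_E(f)$ vanishes at $\sigma v$. So there is a semilinear bijection $\phi_E : k_v \to k_{\sigma v}$ with $\phi_E(1) = 1$ and
\begin{equation}\label{eq:phi}
\phi_E(f(v)) = \lambda_E(f)(\sigma v) \qquad \text{for } f \in \cL(E).
\end{equation}
If $F = E + \dv f$ is also effective and prime to $v$, and $a = f(v)$, then (a) gives
\begin{equation}\label{eq:twist}
\phi_F(z) = \phi_E(az)/\phi_E(a) \qquad \text{for } z \in k_v.
\end{equation}
For $a \in \F_q^*$ this says that $\phi_F = \phi_E$. Hence $\phi_E$ depends only on the ray class $b \in \Pic_v^n$ of $E$, and we denote it by $\phi(b)$. On the remaining elements of $\Pic_v^n$, which form a proportion $O(g^{-40})$, we give $\phi$ a dummy value.

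We claim that $\phi$ is nearly constant. Choose $e \in \Pic_v^{n-j}$ and $w,w' \in \cP\setminus\{v\}$ uniformly and independently, and let $M \in \Pic X$ be the image of $e$. By Lemmas~\ref{count} and~\ref{good}, with probability at least $1-3g^{-20}$ the class $M-v$ is non-special and both $M+w$ and $M+w'$ are good. In that case $e$ contains an effective divisor $E_0$ prime to $v$, and $\cL(E_0) \to k_v$ is onto. Applying (b) to $E_0+w$ and $E_0+w'$ gives $\phi(e+w) = \phi(e+w')$.

Let $I_1,I_2,\ldots$ be the indicator functions of the level sets of $\phi$, and $p_1,p_2,\ldots$ their densities. The probability that $\phi(e+w) = \phi(e+w')$ is $\sum_i \mathbb{E}_e (\mathbb{E}_w I_i(e+w))^2$, where $\mathbb{E}$ denotes the mean. Expand each $I_i$ in characters of $\Pic_v^0$. Parseval's identity and Lemma~\ref{weil} give
\[
1 - 3g^{-20} \le \sum_i \bigl(p_i^2 + g^{-16}p_i\bigr) \le \max_i p_i + g^{-16}.
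\]
So $\phi$ takes a single value $\phi_v$ outside a set of density at most $2g^{-16}$, as claimed.

Call a class $D$ of degree $n$ \emph{compatible} with $v$ if $\phi(b) = \phi_v$ for more than half of the ray classes $b$ above $D$. All but a proportion $4g^{-16}$ of the classes are compatible with $v$. Take such a class, and $E$ in it with $\phi_E = \phi_v$. By \eqref{eq:twist}, the set
\[
\{a \in k_v^* : \phi_v(az) = \phi_v(a)\phi_v(z) \text{ for all } z \in k_v\}
\]
contains more than half of $k_v^*$. It is closed under multiplication, so it is the whole group. Thus $\phi_v$ is an isomorphism of fields. By \eqref{eq:twist} again, $\phi_F = \phi_v$ for every effective $F$ prime to $v$ in a class compatible with $v$.

\medskip
\emph{Step 3: generators of $K$.} Call a class of degree $n$ \emph{very good} if it is compatible with all but a proportion $g^{-8}$ of the places in $\cP$. Such a class is good. By Step 2, all but a proportion $4g^{-8}$ of the classes are very good. For $D$ good, let $K_D$ be the subfield of $K$ generated by $\cL(E)$, for any $E \in |D|$.

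Let $K_0 \ne K$ be a subfield of finite index containing $\F_q$, and $\pi : X \to X_0$ the corresponding map of curves. We claim that at most $2h/3$ good classes $D$ have $K_D \subset K_0$. Fix $P \in X(\F_q)$ and put $F = \pi^*(\pi(P))$, an effective divisor of degree $[K:K_0] \ge 2$. We may discard the $o(h)$ classes for which $D-P$ is special, so $P$ is not a base point of $|D|$. If $K_D \subset K_0$, then each member of $|D|$ is the base divisor plus the pullback of an effective divisor on $X_0$. So the $(q^{3j-1}-1)/(q-1)$ members that contain $P$ also contain $F$. Adding $P$ shows that $A_m$ is non-decreasing in $m$, so the number of effective divisors of degree $n$ that contain $F$ is at most
\[
A_{n-2} = (1+o(1))\,\frac{hq^{3j-2}}{q-1}.
\]
Hence there are at most $(1/q+o(1))h$ such classes, which proves the claim.

Start with any very good class $D$, for which $[K:K_D] \le n$. By the claim, as long as the field generated so far is not $K$, we can at least halve its index by adjoining another very good class. We obtain effective divisors $E_1,\ldots,E_r$ in very good classes, with $r \le 1 + \log_2 n$, such that the spaces $\cL(E_i)$ generate $K$.

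\medskip
\emph{Step 4: the isomorphism.} Let $\cV$ be the set of $v \in \cP$ that are compatible with the classes of all the $E_i$ and lie in none of their supports. Then $\#\cV = (1-o(1))\#\cP$, and
\begin{equation}\label{eq:values}
\phi_v(f(v)) = \lambda_{E_i}(f)(\sigma v) \qquad \text{for } v \in \cV,\ f \in \cL(E_i).
\end{equation}
Taking $f$ constant shows that all the $\lambda_{E_i}$, and all the $\phi_v$ with $v \in \cV$, restrict to the same automorphism $\tau$ of $\F_q$.

Choose a basis of each $\cL(E_i)$ containing $1$. The products $f_1\cdots f_r$ of basis elements define a morphism $\iota : X \to \PP^s$, which is birational onto its image $\Gamma$ by Step 3. The products $\lambda_{E_1}(f_1)\cdots\lambda_{E_r}(f_r)$ define $\iota' : X' \to \PP^s$, with image $\Gamma'$. Since $\sigma$ takes the base divisor of $|E_i|$ to that of $|\sigma E_i|$, the bundles $\iota^*\mathcal{O}(1)$ and $\iota'^*\mathcal{O}(1)$ have the same degree $\delta \le rn = O(g\log g)$.

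Let $\theta$ be the automorphism of the scheme $\PP^s_{\F_q}$ that applies $\tau$ to the coefficients of the equations of a subscheme. Because $\phi_v$ is a field isomorphism, \eqref{eq:values} gives
\begin{equation}\label{eq:points}
\theta(\iota(v)) = \iota'(\sigma v) \qquad \text{for } v \in \cV.
\end{equation}
A fibre of $\iota$ contains at most $\delta$ places, so $\theta(\Gamma)$ and $\Gamma'$ share at least $\#\cV/\delta > \delta^2$ closed points. They are geometrically irreducible curves of degree at most $\delta$, so they coincide by B\'ezout's theorem. Then $\Gamma'$ has degree $\delta$, and $\iota'$ is birational onto it. Therefore $\iota'^{-1}\circ\theta\circ\iota$ extends to an isomorphism of schemes $\alpha : X \to X'$.

At most $\delta^3$ places lie over singular points of $\Gamma$. So \eqref{eq:points} shows that $\alpha v = \sigma v$ for a proportion $1-o(1)$ of the places $v \in \cP$. Differences of such places lie in the subgroup of $J_X(\F_q)$ on which $\alpha_*$ and $\psi$ agree. If this subgroup were proper, a non-trivial character of $J_X(\F_q)$ would be constant on these places, contrary to Lemma~\ref{weil}. Hence $\alpha$ induces $\psi$.
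\end{proof}

\begin{Remark}
Some hypothesis on $X$ is needed: \cite[Remark 2.8]{BV} gives two non-isomorphic curves of genus two over $\F_3$ with matching $L$-functions. For fixed $q$, condition \eqref{eq:many} is mild. It holds, for instance, for all but finitely many members of any asymptotically good sequence of curves. It fails over large constant field extensions of a fixed curve, so Theorem~\ref{torelli} concerns a different range from the theorem of \cite{BV}.
\end{Remark}

\section{Hilbert class fields}

Let $C$ be a curve over $\F_q$, and now let $g$ and $h$ denote the genus and class number of $C$.

\begin{Definition}[{\cite{Rosen}}]
For a place $x$ of $C$, the Hilbert class field $H(C,x)$ is the maximal unramified abelian cover of $C$ in which $x$ splits completely.
\end{Definition}

Put $d = \deg x$. By class field theory, $H(C,x)$ is a curve over $\F_{q^d}$ of genus $1+h(g-1)$, and its Galois group over $C$ is $\Pic C/\Z x$, of order $dh$. The $dh$ places above $x$ are $\F_{q^d}$-rational points. When $d=1$ the Galois group is $J_C(\F_q)$, and $H(C,x)$ is the curve $H(C)$ of \cite{SV,BV} for the Abel--Jacobi embedding based at $x$.

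\begin{Lemma}\label{hilbert}
Among all curves $C$ of genus at least four over all finite fields, all but finitely many have the following property: for each place $x$ of least degree, $H(C,x)$ satisfies \eqref{eq:many} over its constant field.
\end{Lemma}

\begin{proof}
Each point of $C(\F_{q^{2g}})$ gives an effective divisor of degree $2g$, and at most $2g$ points give the same one. If $q^g \ge 4g$, which holds for $g \ge 4$, there are at least $q^{2g}/2$ such points. By Riemann--Roch there are at most $2hq^g$ effective divisors of degree $2g$. Together with the Weil bound this gives
\begin{equation}\label{eq:h}
q^g/(8g) \le h \le (4q)^g.
\end{equation}
So the logarithm of the genus of $H(C,x)$ is $O(g\log q)$, and it suffices to have
\[
q^{g} \ge c_1\,q^{3d}g^2\log q
\]
for a suitable absolute constant $c_1$. If $d=1$, this fails for only finitely many pairs $(q,g)$ with $g \ge 4$. If $d \ge 2$, then $C(\F_{q^{d-1}})$ is empty, so $q^{d-1} < 4g^2$ and $q^d < 16g^4$. Again the inequality fails for only finitely many pairs $(q,g)$. Each pair accounts for finitely many curves.
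\end{proof}

Let $X \to C$ and $X' \to C'$ be Galois covers, where $X$ and $X'$ have the same constant field $\F_Q$. We say that an isomorphism $\psi : J_X(\F_Q) \to J_{X'}(\F_Q)$ \emph{respects the Galois actions} if conjugation by $\psi$ carries the image of $\Gal(X/C)$ in $\Aut J_X(\F_Q)$ onto the image of $\Gal(X'/C')$ in $\Aut J_{X'}(\F_Q)$.

\begin{Theorem}\label{two}
Let $C$ be a curve of genus at least four over $\F_q$, other than the finitely many exceptions in Lemma~\ref{hilbert}. Let $x$ be a place of least degree, and let $X = H(C,x)$, with constant field $\F_Q$. Let $C'$ be any curve over $\F_q$, and let $X'$ be a Hilbert class field of $C'$, or any other Galois cover of $C'$, with constant field $\F_Q$.

If an isomorphism $\psi : J_X(\F_Q) \to J_{X'}(\F_Q)$ preserves $L$-functions, then $X$ and $X'$ are isomorphic as schemes. If $\psi$ also respects the Galois actions, then $C'$ is a Frobenius twist of $C$.
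\end{Theorem}

\begin{proof}
By Theorem~\ref{torelli}, $\psi$ is induced by an isomorphism of schemes $\alpha : X \to X'$. If $\psi$ respects the Galois actions, the groups $\alpha\Gal(X/C)\alpha^{-1}$ and $\Gal(X'/C')$ have the same image in $\Aut J_{X'}(\F_Q)$. By Lemma~\ref{faithful} they are equal. So $\alpha$ descends to an isomorphism of the quotient schemes $C \to C'$.
\end{proof}

In genus two and three the curve $H(C,x)$ has too few points for Theorem~\ref{torelli}, and we climb one step further.

\begin{Theorem}\label{three}
All but finitely many curves $C$ of genus two or three over finite fields have a rational point and satisfy the following. Let $C'$ be a curve over the same field $\F_q$. Let $Y \to X \to C$ and $Y' \to X' \to C'$ be towers in which each step is the Hilbert class field with respect to a rational point. Suppose that
\[
\psi_1 : J_X(\F_q) \to J_{X'}(\F_q), \qquad \psi_2 : J_Y(\F_q) \to J_{Y'}(\F_q)
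\]
are isomorphisms such that $\psi_1$ respects the Galois actions, $\psi_2$ preserves $L$-functions, and $\psi_2(a\cdot u) = \psi_1(a)\cdot\psi_2(u)$ for all $a \in \Gal(Y/X) = J_X(\F_q)$ and $u \in J_Y(\F_q)$. Then $C'$ is a Frobenius twist of $C$.
\end{Theorem}

\begin{proof}
We may assume that $q$ is large. Then $C$ has a rational point and \eqref{eq:h} holds. The curve $X$ has at least $h \ge q^2/24$ rational points, and its genus lies between $h+1$ and $2h+1$. So Lemma~\ref{faithful} applies to $X$, and $X$ is not one of the exceptions in Lemma~\ref{hilbert}.

By Theorem~\ref{torelli}, $\psi_2$ is induced by an isomorphism $\alpha_2 : Y \to Y'$. Lemma~\ref{faithful} for $Y'$ gives $\alpha_2a\alpha_2^{-1} = \psi_1(a)$ for all $a \in \Gal(Y/X)$, so $\alpha_2$ descends to an isomorphism $\alpha_1 : X \to X'$. Conjugation by $\alpha_2$ sends the Frobenius element of a place $v$ of $X$ to that of $\alpha_1v$. Hence $\alpha_1$ induces $\psi_1$. Lemma~\ref{faithful} for $X'$ now shows, as in Theorem~\ref{two}, that $\alpha_1$ descends to an isomorphism $C \to C'$.
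\end{proof}

\begin{Remark}
Let $C$ be any curve of genus at least two with a rational point and with $h>1$, and form the tower $H_m(C)$ by splitting a rational point at each step. The class number of each layer divides that of the next, so the genus of $H_m(C)$ exceeds $2^m$. Hence there is an absolute constant $m_0$ such that, with no exceptions, $H_m(C)$ is determined by its own unramified abelian $L$-functions for every $m \ge m_0$.
\end{Remark}

\begin{Remark}
The zeta function of $H_{m+1}(C)$ is the product of the $L$-functions of $H_m(C)$, where $D_1$ is the point that splits. The conjecture of \cite{SV} asks for more than we prove in three respects. It retains only this product, it does not refer to the Galois actions, and it allows towers over $\F_q$ without rational points.
\end{Remark}

\section{Fundamental groups}

For a curve $C$ over $\F_q$, the \'etale fundamental group $\pi_1(C)$ maps onto the absolute Galois group $G_{\F_q}$. By \cite{Moch,Tam} it determines $C$ when the genus is at least two. The proof in \cite{BV} uses only a geometrically metabelian quotient, but one whose geometric part is infinite. We now replace it by a finite one.

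Let $X \to C$ be a connected Galois \'etale cover and $\ell$ a prime. Let $\Delta$ be the closed commutator subgroup of $\pi_1(X)$, and let $R$ be the closure of $\Delta^\ell[\Delta,\Delta]$. Then $R$ is normal in $\pi_1(C)$, and we put
\[
\Pi_\ell(X/C) = \pi_1(C)/R, \qquad U_\ell(X) = \pi_1(X)/R.
\]
When $X = H(C,x)$, with constant field $\F_Q$, the kernel of $\Pi_\ell(X/C) \to G_{\F_q}$ is a finite group of derived length at most three. Its successive layers are $J_C(\F_q)$, $J_X(\F_Q)$ and an elementary abelian $\ell$-group.

\begin{Theorem}\label{finite}
Let $C$, $X$ and $Q$ be as in Theorem~\ref{two}, let $g_X$ be the genus of $X$, and let $\ell > (4Q)^{g_X}$ be a prime. Let $X' \to C'$ be a connected Galois \'etale cover of a curve $C'$ over $\F_q$. If there is an isomorphism $\Pi_\ell(X/C) \simeq \Pi_\ell(X'/C')$ of profinite groups over $G_{\F_q}$ carrying $U_\ell(X)$ onto $U_\ell(X')$, then $C$ and $C'$ are isomorphic as schemes.
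\end{Theorem}

\begin{proof}
The image of $U_\ell(X')$ in $G_{\F_q}$ shows that $X'$ also has constant field $\F_Q$. By class field theory, $U_\ell(X)^{\mathrm{ab}}$ is the profinite completion of $\Pic X$, its map to $G_{\F_Q}$ is the degree, and its torsion subgroup is $J_X(\F_Q)$. Conjugation in $\Pi_\ell(X/C)$ induces the natural action of $\Gal(X/C)$ on it. So we obtain an isomorphism $\psi : J_X(\F_Q) \to J_{X'}(\F_Q)$ that respects the Galois actions. We take $D_1'$ to be the image of $D_1$. By Theorem~\ref{two}, it suffices to show that $\psi$ preserves $L$-functions.

Let $h_X$ be the class number of $X$. The group $\Delta$ is the fundamental group of a curve $\bar Y$ over $\bar\F_q$, an \'etale cover of $X \otimes_{\F_Q} \bar\F_q$ with group $J_X(\F_Q)$. The prime $\ell$ exceeds both $h_X$ and the characteristic. So the commutator subgroup $\Delta/R$ of $U_\ell(X)$ is $T/\ell T$, where $T$ is the $\ell$-adic Tate module of the Jacobian of $\bar Y$. Its dimension is $2+h_X(2g_X-2)$, and it follows that $X'$ also has genus $g_X$.

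Fix an embedding of the complex roots of unity in $\bar\Z_\ell$. By the Lefschetz formula, the numerator of $L(t,X,\chi)$ is $\det(1-tD_1)$ on the corresponding eigenspace of $J_X(\F_Q)$ in $T\otimes\bar\Z_\ell$. The denominator is $(1-t)(1-Qt)$ if $\chi$ is trivial, and $1$ otherwise. Since $\ell \nmid h_X$, taking eigenspaces commutes with reduction. Hence the $L$-functions of $X$ and $X'$ that correspond under $\psi$ are congruent modulo the maximal ideal of $\bar\Z_\ell$. By \eqref{eq:L} and orthogonality,
\[
\#|D| \equiv \#|\psi D| \pmod \ell \qquad \text{for all } D \in \Pic X.
\]
If $\deg D \le 2g_X-2$, both numbers are less than $Q^{g_X} < \ell$, so they are equal. In larger degree they are equal by Riemann--Roch. Thus $\psi$ preserves $L$-functions.
\end{proof}

\begin{Remark}
An isomorphism $\pi_1(C) \simeq \pi_1(C')$ over $G_{\F_q}$ carries $\pi_1(X)$ onto $\pi_1(X')$ for some Galois cover $X'$, and so induces an isomorphism as in Theorem~\ref{finite}. For the curves $C$ of that theorem, this recovers the weak isomorphism form of the theorem of Mochizuki and Tamagawa without using cuspidalization or Zilber's theorem.
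\end{Remark}

\begin{thebibliography}{ABG+}

\bibitem[Art]{Artin}
E. Artin, \emph{Geometric algebra}, Interscience, New York, 1957.

\bibitem[ABG+]{ABG}
V. Arul, J. Booher, S. R. Groen, E. W. Howe, W. Li, V. Matei, R. Pries and C. Springer, \emph{Doubly isogenous genus-2 curves with $D_4$-action}, arXiv:2102.11419.

\bibitem[BKT]{BKT}
F. Bogomolov, M. Korotiaev and Y. Tschinkel, \emph{A Torelli theorem for curves over finite fields}, Pure Appl. Math. Q. \textbf{6} (2010), 245--294.

\bibitem[BT]{BT}
F. Bogomolov and Y. Tschinkel, \emph{Reconstruction of function fields}, Geom. Funct. Anal. \textbf{18} (2008), 400--462.

\bibitem[BHSV]{BHSV}
J. Booher, E. W. Howe, A. V. Sutherland and J. F. Voloch, \emph{Doubly isogenous curves of genus two with a rational action of $D_6$}, arXiv:2402.08853.

\bibitem[BV1]{BV}
J. Booher and J. F. Voloch, \emph{Recovering algebraic curves from L-functions of Hilbert class fields}, arXiv:2003.10597.

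\bibitem[BV2]{BV2}
J. Booher and J. F. Voloch, \emph{Recovering affine curves over finite fields from $L$-functions}, arXiv:2012.08683.

\bibitem[CDH]{CDH}
B. Castle, I. Dan-Cohen and A. Hasson, \emph{A curve and its abstract generalized Jacobian}, arXiv:2605.09155.

\bibitem[Cor]{Cor}
G. Cornelissen, \emph{Curves, dynamical systems and weighted point counting}, arXiv:1209.5782.

\bibitem[CDL+]{CDL}
G. Cornelissen, B. de Smit, X. Li, M. Marcolli and H. Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory \textbf{5} (2019), Paper No. 7.

\bibitem[KLOS]{KLOS}
J. Koll\'ar, M. Lieblich, M. Olsson and W. Sawin, \emph{Topological reconstruction theorems for varieties}, arXiv:2003.04847.

\bibitem[Moc]{Moch}
S. Mochizuki, \emph{Absolute anabelian cuspidalizations of proper hyperbolic curves}, J. Math. Kyoto Univ. \textbf{47} (2007), 451--539.

\bibitem[Ro1]{Rosen}
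M. Rosen, \emph{The Hilbert class field in function fields}, Exposition. Math. \textbf{5} (1987), 365--378.

\bibitem[Ro2]{RosenBook}
M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, New York, 2002.

\bibitem[SV]{SV}
A. V. Sutherland and J. F. Voloch, \emph{Maps between curves and arithmetic obstructions}, arXiv:1709.05734.

\bibitem[Tam]{Tam}
A. Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. \textbf{109} (1997), 135--194.

\bibitem[Uch]{Uchida}
K. Uchida, \emph{Isomorphisms of Galois groups of algebraic function fields}, Ann. of Math. (2) \textbf{106} (1977), 589--598.

\bibitem[Zil]{Z}
B. Zilber, \emph{A curve and its abstract Jacobian}, Int. Math. Res. Not. (2014), no. 5, 1425--1439.

\end{thebibliography}

\end{document}
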